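\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Kd}{\mathscr K^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sN}{\mathcal N}
\newcommand{\sS}{\mathcal S}
\newcommand{\E}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
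\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Hadwiger theorem for random valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We classify the stationary isotropic random valuations on convex
  bodies in $\R^d$ which have independent increments and are stable
  under dilation of the argument. Each of them is the mass that an
  independently scattered random measure on an affine Grassmannian
  gives to the flats hitting the body. No positivity, moments or
  regularity of paths are required. The jumps are described by a
  L\'evy--It\^o decomposition, valid without any invariance. The main
  difficulty is the Gaussian part, which in general does not come from
  a random measure on convex sets. We prove that a motion-invariant
  covariance of a valuation with uncorrelated increments is uniquely
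  determined if the variance is an intrinsic volume. This also yields
  a central limit theorem with white noise on flats as the only
  possible limit.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Denote by $\Kd$ the family of compact convex subsets of $\R^d$, the
empty set included. A function $\phi$ on $\Kd$ is a \emph{valuation} if
$\phi(\emptyset)=0$ and
\begin{equation}
  \label{eq:add}
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\end{equation}
whenever $K\cup L$ is convex. Hadwiger's theorem says that the
continuous valuations invariant under proper rigid motions are the
linear combinations of the intrinsic volumes $V_0,\dots,V_d$. The
monotone invariant valuations are the combinations with non-negative
coefficients, see \cite{Had57} and \cite[Chapter~6]{S14}.

Let $\sC$ be the space of non-empty closed convex sets, and put
$\sC_K=\{F\in\sC\colon F\cap K\ne\emptyset\}$. By the Crofton formula,
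$V_k(K)=\rho_k(\sC_K)$, where $\rho_k$ is a motion-invariant measure on
the space $A(d,d-k)$ of affine flats of codimension $k$. Thus, up to a
factor, measuring the flats that hit $K$ is the only way to produce a
continuous invariant valuation of degree $k$. Our aim is to prove the
same for random valuations, with invariance and homogeneity understood
in distribution.

Random valuations were introduced by Ilienko, Molchanov and Vison\`a
\cite{IMV}, who studied those that are infinitely divisible and have
independent increments along nested families. They assumed that the
realisations are non-negative and $\sigma$-continuous, and showed that
the random part is then $Z(\sC_K)$ for a pure-jump completely random
measure $Z$ on $\sC$. If the valuation is also stationary and stable in
argument, $Z$ lives on flats \cite[Theorems~5.2 and~8.1]{IMV}.
Non-negativity rules out Gaussian components and compensated jumps. For
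uncorrelated increments, \cite[Appendix~B]{IMV} determines the
covariance of $\Phi(K)$ and $\Phi(L)$ when $K\cup L$ is convex, and
leaves other pairs undetermined.

We drop the assumptions on the sign and on the realisations. Our main
result, Theorem~\ref{thr:hadwiger}, concerns a stationary isotropic
random valuation $\Phi$ which has independent increments, is
$\sigma$-continuous in probability and is stable in argument. It states
that $\Phi$ has the finite-dimensional distributions of
\begin{equation}
  \label{eq:flat-noise}
  K\mapsto Z\big(\{F\in A(d,d-k)\colon F\cap K\neq\emptyset\}\big)
\end{equation}
for some $k$, where $Z$ is an independently scattered random measure
with
\[
  \E e^{\mathrm{i}sZ(\mathcal M)}=e^{\rho_k(\mathcal M)\Psi(s)}
\]
for a L\'evy--Khinchin exponent $\Psi$. So, as for L\'evy processes on
the line, a single infinitely divisible law determines the whole
process once $k$ is given.

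The jumps can be handled along the lines of \cite{IMV}, but the
Gaussian part cannot. A Gaussian valuation with independent increments
need not be a white noise on $\sC$, even if it is stationary and
isotropic (Example~\ref{ex:burke}). Most of this paper is therefore
devoted to a rigidity statement, Theorem~\ref{thr:cov}: if a valuation
has uncorrelated increments, motion-invariant covariance and variance
$V_k$, then
\begin{equation}
  \label{eq:cov}
  \Cov\big(\Phi(K),\Phi(L)\big)=\rho_k(\sC_K\cap\sC_L)
  \quad\text{for all }K,L\in\Kd.
\end{equation}
The hypotheses make no mention of flats. The proof converts them into
first-order differential equations for a spectral distribution. These
equations generate the Lie superalgebra $\mathfrak{gl}(3|4)$, and up to
a factor they have only one rotation-invariant solution.

As a consequence, the Gaussian valuations \eqref{eq:flat-noise} are the
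large-scale limits of all square-integrable stationary isotropic
infinitely divisible valuations with independent increments. We also
show that for $d\ge3$ they have no $\sigma$-continuous versions if
$k\geq1$, so that regularity has to be understood in probability.
Gaussian valuations whose variance is not homogeneous, or which are not
isotropic, are not classified here.

For $k=1$, the Gaussian valuation \eqref{eq:flat-noise} evaluated at
segments $[0,x]$ is Chentsov's construction \cite{Ch57} of L\'evy's
Brownian motion. Mori \cite{Mo92} obtained representations by
hyperplanes for infinitely divisible fields on $\R^d$ with independent
increments along lines. The case $k=d$ belongs to the theory of
set-indexed L\'evy processes \cite{BP84,HM13}. We know of no earlier
characterisation covering the Gaussian case for the intermediate values
of $k$.

The paper has the following structure. Section~\ref{sec:levy} contains
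the L\'evy--It\^o decomposition. Section~\ref{sec:uncorr} states the
rigidity theorem and collects the first consequences of its hypotheses.
Section~\ref{sec:density} attaches a translation-invariant density to a
random valuation, and Section~\ref{sec:flats} shows that this density
is even and satisfies a differential equation.
Section~\ref{sec:unique} completes the proof of rigidity. The
Hadwiger-type theorem and its consequences are derived in
Section~\ref{sec:hadwiger}.

\section{Infinitely divisible valuations with independent increments}
\label{sec:levy}

We use the terminology of \cite{IMV}. A \emph{random valuation} is a
real stochastic process $\Phi$ on $\Kd$ with $\Phi(\emptyset)=0$ which
satisfies \eqref{eq:add} a.s.\ for each fixed pair with convex union.
It has \emph{independent increments} if the variables
$\Phi(K_i)-\Phi(K_{i-1})$, $i=1,\dots,n$, are independent whenever
$\emptyset=K_0\subset K_1\subset\dots\subset K_n$. It is
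\emph{stationary} (\emph{isotropic}) if its finite-dimensional
distributions are invariant under translations (proper rotations). A
deterministic valuation is \emph{$\sigma$-continuous} if
$\phi(K_n)\to\phi(K)$ for $K_n\downarrow K$.

\begin{definition}
  A \emph{L\'evy valuation} is a random valuation $\Phi$ with
  independent increments and infinitely divisible finite-dimensional
  distributions, such that $\Phi(K_n)\to\Phi(K)$ in probability whenever
  $K_n\downarrow K$.
\end{definition}

Write $\R_*=\R\setminus\{0\}$. The following result extends
\cite[Theorem~5.2]{IMV}, and its proof follows the same pattern.

\begin{theorem}
  \label{thr:levy}
  A process $\Phi$ on $\Kd$ is a L\'evy valuation if and only if it has
  the same distribution as
  \begin{equation}
    \label{eq:levy-ito}
    \phi(K)+\Gamma(K)+\int_{\sC_K\times\R_*}
    r\,\big(\sN-\1_{|r|\le1}\nu\big)(d(F,r)),\quad K\in\Kd.
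  \end{equation}
  Here $\phi$ is a deterministic $\sigma$-continuous valuation, $\Gamma$
  is a centred Gaussian L\'evy valuation, and $\sN$ is an independent
  Poisson process on $\sC\times\R_*$ whose intensity $\nu$ satisfies
  $\int_{\sC_K\times\R_*}\min(1,r^2)\,d\nu<\infty$ for all $K$. The
  valuation $\phi$, the law of $\Gamma$ and the measure $\nu$ are
  unique.
\end{theorem}
\begin{proof}
  The integral $J(K)$ in \eqref{eq:levy-ito} is a L\'evy valuation.
  Indeed, $\sC_K\cap\sC_L=\sC_{K\cap L}$ if $K\cup L$ is convex, nested
  bodies give nested families $\sC_K$, and $\sC_{K_n}\downarrow\sC_K$ if
  $K_n\downarrow K$. This proves sufficiency.

  Let $\Phi$ be a L\'evy valuation, and let $\sD$ be the countable
  family of rational polytopes. The restriction of $\Phi$ to $\sD$ has a
  unique L\'evy--Khinchin triplet, with a $\sigma$-finite L\'evy measure
  $\Lambda$ on $\R^\sD\setminus\{0\}$, see \cite{Ro18}. A linear
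  relation satisfied a.s.\ by $\Phi$ is satisfied by $\Lambda$-almost
  all $\psi$. Of two independent linear forms in $\Phi$, at least one
  vanishes at $\Lambda$-almost every $\psi$, see
  \cite[Exercise~12.10]{Sato}. Hence almost every $\psi$ is a valuation
  on $\sD$ such that $\psi(P)\in\{0,\psi(P')\}$ for $P\subset P'$. Such
  a $\psi$ takes only one non-zero value $r$, and $|\psi|$ is monotone.

  Let $F$ be the complement of the union of the interiors of all
  $P\in\sD$ with $\psi(P)=0$. It is closed. If $\psi(P)=r$ and $P$ is
  cut by a rational hyperplane, then $\psi=r$ on at least one of the two
  halves. Repeated cutting leads to a point of $F\cap P$.

  To see that $F$ is convex, suppose that $x,y\in F$ and that a point
  between them is interior to some $Q$ with $\psi(Q)=0$. Choose a thin
  $M\in\sD$ with $x,y$ in its interior, and a rational hyperplane which
  strictly separates $x$ from $y$ and meets $M$ inside $Q$. Then
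  $\psi=r$ on $M$ and on both halves, hence on their intersection. This
  contradicts $\psi(Q)=0$.

  Fix $P\in\sD$, and take $P_n\downarrow P$ from $\sD$ containing $P$ in
  their interiors. If $F\cap P\neq\emptyset$ and $\psi(P)=0$, then
  $\psi(P_n)-\psi(P)=r$ for all $n$. These $\psi$ form a $\Lambda$-null
  set, because $\Phi(P_n)-\Phi(P)\to0$ in probability. Thus, almost
  everywhere, $\psi(P)=r\1_{F\cap P\ne\emptyset}$ for all $P\in\sD$. The
  map $\psi\mapsto(F,r)$ is measurable, since $F$ meets an open set if
  and only if $\psi(P)\neq0$ for some $P\in\sD$ inside it. Let $\nu$ be
  the image of $\Lambda$.

  For finitely many members of $\sD$, the joint characteristic function
  of $\Phi$ divided by that of $J$ is Gaussian. By outer approximation
  this extends to $\Kd$, so $\Phi$ is distributed as the sum of $J$ and
  an independent Gaussian process $\phi+\Gamma$. Division of
  characteristic functions shows that this process is additive, has
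  independent increments and is $\sigma$-continuous in probability.
  Uniqueness follows from that of the triplet.
\end{proof}

One might expect $\Gamma(K)$ to be the value on $\sC_K$ of a Gaussian
white noise on $\sC$. The next example, modelled on Burke's theorem for
queues, shows that this is false.

\begin{example}
  \label{ex:burke}
  Let $\beta$ be a two-sided Brownian motion, and let
  $Q(t)=2\int_{-\infty}^te^{s-t}\,d\beta(s)$, so that
  $\Cov(Q(0),Q(t))=2e^{-|t|}$. Put
  \[
    \Gamma([a,b])=Q(a)+\beta(b)-\beta(a).
  \]
  For $a'<a$, both $\beta(a)-\beta(a')$ and $Q(a)-Q(a')$ have covariance
  $2(1-e^{a'-a})$ with $Q(a)$. It follows that
  $\Cov(\Gamma(K),\Gamma(L))=\Var\Gamma(K)=2+V_1(K)$ for
  $\emptyset\ne K\subset L$. So $\Gamma$ is a stationary Gaussian L\'evy
  valuation on the line.

  A white noise on $\sC$ with this variance would satisfy
  $\Var(\Gamma(\{t\})-\Gamma(\{0\}))\le2t$, since a set containing
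  exactly one of the points $0$ and $t$ belongs to
  $\sC_{[0,t]}\setminus\sC_{\{0\}}$ or to
  $\sC_{[0,t]}\setminus\sC_{\{t\}}$. The actual value is $4(1-e^{-t})$,
  which is larger for small $t>0$. Applying the covariance of $\Gamma$
  to projections on a line and averaging over its direction gives a
  stationary isotropic example in $\R^d$.
\end{example}

\section{Uncorrelated increments}
\label{sec:uncorr}

Let $W_k(K)$ be the value on $\sC_K$ of the Gaussian white noise on
$A(d,d-k)$ with control measure $\rho_k$. Its covariance is given by
\eqref{eq:cov}.

\begin{theorem}
  \label{thr:cov}
  Let $0\le k\le d$, and let $\Phi$ be a centred square-integrable
  random valuation with uncorrelated increments and $\Var\Phi(K)=V_k(K)$
  for all $K$. If the covariance of $\Phi$ is invariant under proper
  rigid motions, then it coincides with the covariance of $W_k$.
\end{theorem}

The proof ends in Section~\ref{sec:unique}. Until then we regard $\Phi$
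as a valuation with values in a real Hilbert space $H$ such that
\begin{equation}
  \label{eq:nested}
  \langle\Phi(K),\Phi(L)\rangle=V_k(K),\quad K\subset L.
\end{equation}
Then $\|\Phi(L)-\Phi(K)\|^2=V_k(L)-V_k(K)$ for $K\subset L$. Comparing
two bodies with their convex hull shows that $\Phi$ is continuous in the
Hausdorff metric. By the invariance of the covariance, we may assume
that $H$ carries a strongly continuous orthogonal representation $U$ of
the group of proper motions with $U_g\Phi(K)=\Phi(gK)$. A vector
$\eta\in H$ is \emph{smooth} if $g\mapsto U_g\eta$ is smooth. Smooth
vectors are dense in every closed invariant subspace.

Denote by $h_K$ the support function of $K$, by $B$ the unit ball and by
$\Pi_N$ the orthogonal projection on a subspace $N$.

\begin{lemma}
  \label{lemma:orth}
  Let $K,K',L$ be non-empty. If $h_L\le\min(h_K,h_{K'})$ on the set
  $\{h_K\ne h_{K'}\}$, then $\Phi(K')-\Phi(K)$ is orthogonal to
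  $\Phi(L)$.
\end{lemma}
\begin{proof}
  Comparing both bodies with $\conv(K\cup K')$, we may assume that
  $K\subset K'$. For $M=\conv(K\cup L)$ we have $\min(h_M,h_{K'})=h_K$,
  and so $M\cap K'=K$. Let $x\notin M\cup K'$. The sets
  $\{u\colon x\cdot u>h_M(u)\}$ and $\{u\colon x\cdot u>h_{K'}(u)\}$ are
  open and non-empty, and their union $\{u\colon x\cdot u>h_K(u)\}$ is
  convex. So they intersect, that is, $x\notin\conv(M\cup K')$. Thus
  $M\cup K'$ is convex and $\Phi(K')-\Phi(K)=\Phi(M\cup K')-\Phi(M)$.
  Since $L\subset M$, the claim follows from \eqref{eq:nested}.
\end{proof}

\begin{lemma}
  \label{lemma:white}
  If $k\geq1$ and $S,S'\in\Kd$ lie in the same $k$-flat, then
  $\langle\Phi(S),\Phi(S')\rangle=V_k(S\cap S')$.
\end{lemma}
\begin{proof}
  We work inside the flat, where $\Phi$ vanishes on lower-dimensional
  sets. By continuity, let $S$ and $S'$ be $k$-dimensional polytopes.
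  After cutting $S$ into pieces, assume that it lies on one side of each
  facet hyperplane of $S'$. Take a polytope $M\supset S\cup S'$, and
  write $\1_{S'}$ as the product of $\1_M$ and the indicators of the
  half-spaces defining $S'$. If such a half-space does not contain $S$,
  replace its indicator by one minus that of the opposite half-space. Up
  to lower-dimensional sets, this gives $\1_{S'}=\sum\pm\1_{M_i}$ with
  polytopes $M_i\supset S$. By \eqref{eq:nested},
  $\langle\Phi(S),\Phi(S')\rangle=\sum\pm V_k(S)=V_k(S\cap S')$.
\end{proof}

This proves Theorem~\ref{thr:cov} for $k=d$. For $k=0$,
\eqref{eq:nested} shows that $\Phi$ is constant on non-empty bodies.
From now on, $1\le k\le d-1$. By Lemma~\ref{lemma:white}, on each
$k$-flat $F$ the map $\1_S\mapsto\Phi(S)$ extends to a linear isometry
$\Phi^F\colon L^2(F)\to H$.

\section{Densities of valuations}
\label{sec:density}

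Let $\Val_j$ be the space of continuous translation-invariant valuations
on $\R^n$ which are homogeneous of degree $j$, with the norm
$\|\psi\|_B=\sup_{K\subset B}\|\psi(K)\|$. We need the following facts,
see \cite[Chapter~6]{S14} for the first three. For $H$-valued valuations
they are applied to inner products with fixed vectors.
\begin{enumerate}
\item[(V1)] A continuous valuation extends to a linear function on the
  span of the indicators of convex bodies (Groemer). If it is
  translation invariant, it is a sum of elements of
  $\Val_0,\dots,\Val_n$ (McMullen).
\item[(V2)] The space $\Val_n$ is spanned by the volume (Hadwiger). Each
  element of $\Val_{n-1}$ is the integral, with respect to the surface
  area measure, of a unique continuous function on the sphere which is
  orthogonal to linear functions (McMullen). By the open mapping
  theorem, this function depends boundedly on the valuation.
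\item[(V3)] An element of $\Val_j$ which vanishes on all bodies of
  dimension at most $j+1$ is zero. This follows by induction on the
  dimension from the description of simple valuations by Klain and
  Schneider.
\item[(V4)] The valuations $K\mapsto V_j(\Pi_NK)$, $N\in G(n,j)$, span a
  dense subspace of the even valuations in $\Val_j$. This is a
  consequence of Alesker's irreducibility theorem \cite{Al01}.
\end{enumerate}

Let $\phi$ be a continuous $H$-valued valuation on $\R^n$. We say that
$\phi$ has \emph{order} $\gamma>0$ if $x\mapsto\phi(K+x)$ is smooth for
each $K$, and all its derivatives $\partial^\alpha\phi(K)$ at $x=0$ are
continuous valuations with
\[
  \|\partial^\alpha\phi(K)\|\le c_\alpha(\diam K)^\gamma
  \quad\text{whenever }\diam K\le1.
\]
The densities in the next lemma are those used by Alesker \cite{Al06}
for quasi-smooth valuations and by Knoerr \cite{Kn26} for affine smooth
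valuations on polytopes. We have smoothness only under translations, and
obtain them by averaging and a Campanato-type iteration.

\begin{lemma}
  \label{lemma:density}
  Let $\phi$ have order $j-1/2$, where $1\le j\le n$. Then the density
  $\phi'(x,K)=\lim_{t\downarrow0}t^{-j}\phi(x+tK)$ exists, belongs to
  $\Val_j$ for each $x$, and
  \begin{equation}
    \label{eq:density}
    \|\phi'(x,\cdot)\|_B\le c,\qquad
    \|\phi(x+K)-\phi'(x,K)\|\le c\,\eps^{j+1/2},\quad
    K\subset\eps B,\ \eps\le1/2.
  \end{equation}
  Here $c$ is at most $\max_{|\alpha|\le1}c_\alpha$ times a constant
  depending on $n$. The map $x\mapsto\phi'(x,\cdot)$ is smooth and its
  derivatives are the densities of $\partial^\alpha\phi$. In particular,
  $\phi$ has order $j+1/2$ if $\phi'=0$.
\end{lemma}
\begin{proof}
  Take $x=0$. For dyadic $\eps\le1/4$, let $Q=[0,\eps)^n$ and
  \[
    \phi^\eps(K)=\eps^{-n}\int\phi\big((K-y)\cap Q\big)\,dy.
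  \]
  By (V1), the integrand is a signed sum of the values of $\phi$ at the
  intersections of $K-y$ with $2^n$ closed faces of the cube. These
  intersections are continuous at a given $K$ for almost all $y$, see
  \cite[Theorem~1.8.10]{S14}. So $\phi^\eps$ is a continuous
  translation-invariant valuation. Since the translates of $Q$ by
  $\eps\mathbb Z^n$ tile the space,
  \[
    \phi(K)=\eps^{-n}\int\phi\big(K\cap(Q+y)\big)\,dy.
  \]
  If $K\subset\eps B$, only $y$ with $|y|=O(\eps)$ contribute to these
  integrals. The sets in the two integrands have diameter at most
  $2\eps$ and differ by the translation $y$. The bound on the first
  derivatives of $\phi$ gives
  \begin{equation}
    \label{eq:approx}
    \|\phi(K)-\phi^\eps(K)\|\le c\,\eps^{j+1/2},\quad K\subset\eps B.
  \end{equation}

  The homogeneous components $\phi^\eps_i(K)$ are fixed linear
  combinations of $\phi^\eps(K/l)$, $l=1,\dots,n+1$. Therefore,
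  \[
    \|\phi_i^\eps\|_B\le c\,\eps^{j-i-1/2},\qquad
    \|\phi_i^\eps-\phi_i^{\eps/2}\|_B\le c\,\eps^{j-i+1/2}.
  \]
  For $i<j$, the first bound shows that $\phi_i^\eps\to0$. Summing the
  second over smaller scales gives
  $\|\phi_i^\eps\|_B\le c\,\eps^{j-i+1/2}$. For $i>j$, the same estimate
  follows by summing over larger scales. For $i=j$, the components
  converge to some $\phi'(0,\cdot)\in\Val_j$ with error at most
  $c\,\eps^{1/2}$. Together with \eqref{eq:approx}, this proves
  \eqref{eq:density}.

  The same argument applies to each $\partial^\alpha\phi$. Thus all
  derivatives of $t^{-j}\phi(x+tK)$ converge uniformly in $x$ and
  $K\subset B$, which proves the remaining claims.
\end{proof}

For $f$ in the Schwartz space $\sS(\R^d)$, put $f_x=f(\cdot-x)$ and
\[
  \Phi_f(K)=\int f(y)\Phi(K+y)\,dy,
\]
so that $\Phi_f(K+x)=\Phi_{f_x}(K)=U_x\Phi_f(K)$.

\begin{proposition}
  \label{prop:X}
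  The valuation $\Phi_f$ has order $k-1/2$. Its density
  $X(f,K)=\lim_{t\downarrow0}t^{-k}\Phi_f(tK)$ satisfies
  \begin{equation}
    \label{eq:X-bound}
    \|X(f,\cdot)\|_B\le c\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^1},
  \end{equation}
  where $c$ depends only on $d$. If $S$ lies in a flat parallel to
  $N\in G(d,k)$, then
  \begin{equation}
    \label{eq:X-flat}
    \Phi_f(S)=\int_S X(f_x,N)\,dx,
  \end{equation}
  where $X(f,N)$ is the value of $X(f,\cdot)$ at a unit cube in $N$.
\end{proposition}
\begin{proof}
  By Fubini's theorem, \eqref{eq:X-flat} holds with
  $\int_{N^\perp}\Phi^{N+y}(f)\,dy$ in place of $X(f,N)$. In particular,
  $\Phi_f(x+tS)=O(t^k)$ if $\dim S\le k$. Since
  $\|\partial^\alpha\Phi_f(K)\|\le\|\partial^\alpha f\|_{L^1}V_k(K)^{1/2}$,
  the valuation $\Phi_f$ has order $1/2$.

  Suppose that it has order $j-1/2$ with $j<k$. Its density of degree
  $j$ vanishes on bodies of dimension at most $k$, hence identically by
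  (V3). So $\Phi_f$ has order $j+1/2$. Each of the $k$ applications of
  Lemma~\ref{lemma:density} uses one derivative of $f$, which gives
  \eqref{eq:X-bound}. Shrinking $S$ identifies the integrand in
  \eqref{eq:X-flat}.
\end{proof}

For a rotation $\vartheta$ we have
\begin{equation}
  \label{eq:X-rot}
  X(f,\vartheta K)=U_\vartheta X(f\circ\vartheta,K).
\end{equation}
Hence $\langle X(f,N),\eta\rangle$ is a smooth function of $N$ if $\eta$
is a smooth vector.

\section{Restrictions to flats of dimension $k+1$}
\label{sec:flats}

Bending a $k$-dimensional body changes $V_k$ only to second order. We
deduce from this that $k$-flats are extremals of the integral
\eqref{eq:X-flat}. The resulting equation is a version of Hamel's
equation from Hilbert's fourth problem. Let $e_1,\dots,e_d$ be an
orthonormal basis of $\R^d$.

\begin{proposition}
  \label{prop:hamel}
  Let $f\in C_c^\infty(\R^d)$.
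  \begin{enumerate}
  \item[(i)] For each smooth $\eta\in H$, each $k$-dimensional
    parallelotope $P$ and each $w\in\R^d$,
    \[
      \sum_{j=1}^d\frac{d}{dt}\Big|_{t=0}
      \big\langle X\big(\partial_jf,(I+twe_j^{\top})P\big),\eta\big\rangle
      =\langle X(\partial_wf,P),\eta\rangle.
    \]
  \item[(ii)] The valuation $X(f,\cdot)$ is even.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\sigma$ be a reflection. Both claims are linear in $\Phi$, so we
  may replace $\Phi(K)$ by $2^{-1/2}(\Phi(K),\Phi(\sigma K))\in H\oplus H$
  and assume that $U$ is defined on all rigid motions. Fix a linear
  subspace $E$ of dimension $n=k+1$. Let $\eta$ be smooth for the group
  of motions of $E$, and put $\phi(K)=\langle\Phi_f(K),\eta\rangle$ for
  $K\subset E$.

  \smallskip\noindent\textsl{Step 1: an integral representation.}
  By (V2), the density of $\phi$ at $x\in E$ is the integral, with
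  respect to the surface area measure in $E$, of a function $p(x,\cdot)$
  orthogonal to linear functions. By \eqref{eq:X-bound} and
  \eqref{eq:X-rot}, $p(x,m)$ is smooth in both variables, with bounded
  derivatives in $x$. Extend it to be $1$-homogeneous in $m$.

  Let $\phi_1(K)$ be the integral of $p(x,m)$ over the boundary of $K$
  in $E$, where $m$ is the outer unit normal at $x$. Here a
  $k$-dimensional body is counted with both normals. As an integral with
  respect to a support measure, $\phi_1$ is a continuous valuation, see
  \cite[Theorem~4.2.1]{S14}. By \eqref{eq:density}, $\phi-\phi_1$ has
  order $n-1/2$. Its density is $r(x)V_n$ for a smooth function $r$, and
  $\phi(K)-\phi_1(K)-\int_Kr\,dx$ is $O((\diam K)^{n+1/2})$. Cutting $K$
  by a cubic grid of mesh $\eps$ into $O(\eps^{-n})$ pieces and letting
  $\eps\to0$, we obtain
  \begin{equation}
    \label{eq:repr}
    \phi(K)=\int_{\partial K}p(x,m)\,dx+\int_Kr(x)\,dx.
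  \end{equation}

  \smallskip\noindent\textsl{Step 2: bending.}
  Let $S\subset E$ be a $k$-simplex with unit normal $m\in E$. Let
  $g(y)$ be the distance from $y\in S$ to the relative boundary of $S$,
  and put
  \[
    P_\eps=\{y+sm\colon y\in S,\ 0\le s\le\eps g(y)\},\qquad
    \Delta=\Phi(P_\eps)-\Phi(S).
  \]
  In $E$, the functional $V_k$ is half the surface area, so
  $\|\Delta\|^2=V_k(P_\eps)-V_k(S)=O(\eps^2)$.

  The support functions of $P_\eps$ and $S$ differ at $u$ only if
  $\Pi_Eu$ makes an angle at most $\eps$ with $m$. By
  Lemma~\ref{lemma:orth}, $U_y\Delta$ is therefore orthogonal to
  $\Phi(S)$ and $\Phi(P_\eps)$ for all $y$ in a fixed bounded subset of
  $E$ with $y\cdot m>c\,\eps$. By symmetry,
  $\langle U_y\Delta,\Delta\rangle=0$ unless $|y\cdot m|\le c\,\eps$.
  Consequently,
  \[
    \|\Phi_f(P_\eps)-\Phi_f(S)\|
    \le\int_{E^\perp}\Big\|\int_Ef(y+z)U_y\Delta\,dy\Big\|\,dz
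    \le c\,\eps^{1/2}\|\Delta\|=O(\eps^{3/2}).
  \]

  On the other hand, \eqref{eq:repr} yields
  \[
    \phi(P_\eps)-\phi(S)=\int_S\big[p(y+\eps gm,m-\eps\nabla g)-p(y,m)
    +\eps g\,r(y)\big]\,dy+O(\eps^2).
  \]
  Integrating by parts and using Euler's identity $m\cdot\partial_mp=p$,
  we see that the term of order $\eps$ is
  $\int_Sg\,(\partial_x\cdot\partial_mp+r)\,dy$. It vanishes for all
  $S$, so $\partial_x\cdot\partial_mp(x,m)=-r(x)$.

  For a homogeneous polynomial $q$ on $E$ of degree $l$, the divergence
  theorem in the unit ball gives
  \begin{equation}
    \label{eq:parts}
    \int q\,\partial_{m_i}p\,dm=\int\big((n+l)m_iq-\partial_iq\big)p\,dm,
  \end{equation}
  where the integrals are over the unit sphere of $E$. For $q=1$ the
  right-hand side vanishes, by the normalisation of $p$. Hence
  \begin{equation}
    \label{eq:hamel}
    r=0,\qquad\partial_x\cdot\partial_mp=0.
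  \end{equation}

  To prove (i), choose $E$ containing $w$ and a translate of $P$. The
  sum in (i) does not depend on the basis, and the terms with
  $e_j\perp E$ vanish in a basis adapted to $E$. Let $m$ be the normal
  to $P$ in $E$ of length $V_k(P)$. Then
  $\langle X(f_x,P),\eta\rangle=\tilde p(x,m)$, where
  $\tilde p(x,m)=p(x,m)+p(x,-m)$. Under $I+twe_j^\top$ the vector $m$
  changes by $t(w_jm-(m\cdot w)e_j)+O(t^2)$. So (i) reads
  $\partial_w\tilde p-(m\cdot w)\,\partial_x\cdot\partial_m\tilde p
  =\partial_w\tilde p$, which follows from \eqref{eq:hamel}.

  \smallskip\noindent\textsl{Step 3: even and odd parts are orthogonal.}
  Let $f$ be radial. The function $p$ is defined for every $\eta\in H$
  and is bounded and linear in $\eta$. So for $x\in E$ and a polynomial
  $q$ there is $Y_x(q)\in H$ with
  $\langle Y_x(q),\eta\rangle=\int p(x,m)q(m)\,dm$. Let $H^+$ and $H^-$
  be the closed spans of the $Y_x(q)$ with $q$ even and odd,
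  respectively. They are invariant under the motions of $E$. We claim
  that they are orthogonal.

  Consider polynomials of degree at most $l_0$. The process $Y_x$ is
  smooth and stationary in $x$ and covariant under the orthogonal group
  $O(E)$. By Bochner's theorem,
  \[
    \langle Y_x(q),Y_0(q')\rangle
    =\int_Ee^{\mathrm{i}\xi\cdot x}Q_\xi(q,q')\,\lambda(d\xi),
  \]
  where $\lambda$ is an $O(E)$-invariant measure and the $Q_\xi$ are
  non-negative Hermitian forms. After averaging over $O(E)$, we may
  assume that $Q_\xi$ is equivariant. In particular, it is invariant
  under the stabiliser of $\xi$.

  By \eqref{eq:parts} and \eqref{eq:hamel}, for almost all $\xi$ the
  kernel of $Q_\xi$ contains $(n+l)(\xi\cdot m)q-\xi\cdot\nabla q$ for
  all homogeneous $q$ of degree $l<l_0$. Let $\xi\ne0$, and let
  $\sigma_\xi$ be the reflection in $\xi^\perp$. A homogeneous
  polynomial which is odd under $\sigma_\xi$ has the form
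  $(\xi\cdot m)q$, and then $\xi\cdot\nabla q$ is odd under $\sigma_\xi$
  and of lower degree. By induction, all such polynomials lie in the
  kernel, so $Q_\xi$ is invariant under $\sigma_\xi$. It is also
  invariant under $-\sigma_\xi$, which fixes $\xi$. Thus $Q_\xi$ is
  invariant under $-I$, and so is $Q_0$. Hence even and odd polynomials
  are $Q_\xi$-orthogonal, and the claim follows.

  \smallskip\noindent\textsl{Step 4: the odd part vanishes.}
  For an $n$-dimensional polytope $P\subset E$, let $\Phi^+(P)$ be half
  the sum of $\Phi(S)$ over the facets $S$ of $P$, and let
  $\Phi^-(P)=\Phi(P)-\Phi^+(P)$. By \eqref{eq:repr} and
  \eqref{eq:hamel},
  \[
    \langle\Phi^\pm_f(P),\eta\rangle
    =\frac12\int_{\partial P}\big(p(x,m)\pm p(x,-m)\big)\,dx.
  \]
  This vanishes for smooth $\eta\perp H^\pm$, so
  $\Phi_f^\pm(P)\in H^\pm$. Letting $f$ run through a radial approximate
  identity gives $\Phi^+(P)\perp\Phi^-(P)$. By \eqref{eq:nested},
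  $\langle\Phi(P),\Phi^+(P)\rangle=V_k(P)=\|\Phi(P)\|^2$, that is,
  $\Phi(P)\perp\Phi^-(P)$. Therefore, $\Phi^-(P)=0$.

  It follows that, for every $f$, the value $X(f,P)$ is half the sum of
  the values at the facets. By \eqref{eq:X-flat}, $X(f,P)=X(f,-P)$. So
  the odd part of $X(f,\cdot)$ vanishes on all bodies of dimension at
  most $k+1$, and (ii) follows from (V3).
\end{proof}

\section{Uniqueness of the covariance}
\label{sec:unique}

For $N\in G(d,k)$, let $e_N$ be a unit $k$-vector spanning $N$. For a
compactly supported signed measure $\kappa$ on $\Kd$, put
$J_N(\kappa)=\int V_k(\Pi_NK)\,\kappa(dK)$. By (V4) and
Proposition~\ref{prop:hamel}(ii), which extends to $f\in\sS(\R^d)$ by
\eqref{eq:X-bound}, the integral $\int X(f,K)\,\kappa(dK)$ depends only
on the function $N\mapsto J_N(\kappa)$. We now choose a convenient class
of such functions.

Let $\theta_1$ and $\theta_2$ be vectors whose $2d$ coordinates generate
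an exterior algebra. A \emph{test function}
$\omega(u,\theta_1,\theta_2)$ is a Schwartz function of $u\in\R^d$ with
values in this algebra. Its component of degree $(k,k)$ is a bilinear
form $\omega_u$ on $k$-vectors, and we put
\[
  I_N(\omega)=\int_N\omega_u(e_N,e_N)\,du.
\]
In other words, we restrict all three variables to $N$, take the top
coefficient in $\theta_1,\theta_2$ and integrate over $u$.

Index the variables by $\alpha\in\mathcal I=\{u,1,2\}$, with $Z_u=u$,
$Z_1=\theta_1$ and $Z_2=\theta_2$. Let $|\alpha|=0$ for a commuting
variable and $|\alpha|=1$ for an anticommuting one. The (left) partial
derivatives $\partial_{\alpha,i}$ satisfy
\[
  \partial_{\beta,j}Z_{\alpha,i}=\delta_{\alpha\beta}\delta_{ij}
  +(-1)^{|\alpha||\beta|}Z_{\alpha,i}\partial_{\beta,j}.
\]
Following Howe \cite{Ho89}, consider the polarisation operators
$D_{\alpha\beta}=\sum_iZ_{\alpha,i}\partial_{\beta,i}$. In coordinates
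adapted to $N$, the functional $I_N$ annihilates all derivatives along
$N$ and all multiples of coordinates orthogonal to $N$. Hence
\begin{equation}
  \label{eq:chi}
  I_N(D_{\alpha\beta}\omega)=\chi_{\alpha\beta}I_N(\omega),\qquad
  \chi_{\alpha\beta}=-k(-1)^{|\alpha|}\delta_{\alpha\beta}.
\end{equation}

For a centred ellipsoid $L$ and $q\in C^\infty(\Sd)$, put
\begin{equation}
  \label{eq:mixed}
  V_N(q,L)=\frac1k\int_{\Sd\cap N}q(u)
  \det\big(\nabla^2h_L(u)|_{N\cap u^\perp}\big)\,du.
\end{equation}
If $q=h_K$, this is the mixed volume of $\Pi_NK$ and $k-1$ copies of
$\Pi_NL$. For fixed $u\in N$, the determinant is a quadratic form in
$e_N$. The use of finitely many ellipsoids in the next lemma is borrowed
from Knoerr \cite{Kn23}.

\begin{lemma}
  \label{lemma:ellipsoids}
  There are finitely many centred ellipsoids $L_l$ such that
  $I_N(\omega)=\sum_lV_N(q_l,L_l)$ for all $N$ and $\omega$. The
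  functions $q_l\in C^\infty(\Sd)$ depend linearly and continuously on
  $\omega$, and are supported in the closure of the radial projection of
  $\supp\omega\setminus\{0\}$.
\end{lemma}
\begin{proof}
  In polar coordinates, $I_N(\omega)$ is the integral over $\Sd\cap N$
  of the form $\int_0^\infty\omega_{tu}t^{k-1}\,dt$ evaluated at
  $(e_N,e_N)$. Fix $u\in\Sd$. For $N\ni u$ we have $e_N=u\wedge e'$ with
  a decomposable $(k-1)$-vector $e'$ in $u^\perp$. By the Borel--Weil
  theorem, the restrictions of quadratic forms to the cone of such
  vectors form an irreducible $GL(u^\perp)$-module. The determinants in
  \eqref{eq:mixed} span a non-zero submodule, since $\nabla^2h_L(u)$ can
  be any positive definite form on $u^\perp$. So they span the whole
  module. By compactness, finitely many ellipsoids suffice for all $u$,
  and a partition of unity gives smooth coefficients.
\end{proof}

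It follows that $I_N(\omega)=J_N(\kappa)$ for a measure $\kappa$ which
can be chosen in either of two ways.
\begin{enumerate}
\item[(a)] For $|s|\le c/\|q_l\|_{C^2}$, the function $h_{L_l}+sq_l$ is
  the support function of a body $L_{l,s}\subset2L_l$. The volume of
  $\Pi_NL_{l,s}$ is a polynomial in $s$ with derivative $kV_N(q_l,L_l)$
  at zero. By interpolation, $\kappa$ can be a finite combination of
  differences $\delta_{L_{l,s}}-\delta_{L_l}$, of total variation at
  most $c\sum_l\|q_l\|_{C^2}$.
\item[(b)] In \eqref{eq:mixed}, $q$ can be replaced by its even part.
  Smooth even functions on the sphere, including $h_{L_l}$, are signed
  mixtures of support functions of centred segments, see
  \cite[Section~3.5]{S14}. By multilinearity of mixed volumes, $\kappa$
  can be carried by parallelotopes spanned by $k$ unit vectors.
\end{enumerate}
Define
\[
  T(f,\omega)=\int X(f,K)\,\kappa(dK),\qquad\text{where }
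  J_N(\kappa)=I_N(\omega)\text{ for all }N.
\]
By (a) and \eqref{eq:X-bound}, $T$ is a continuous bilinear map, with
bounds that do not depend on $\Phi$. It is unchanged when $u$ is
replaced by $-u$ in $\omega$. If $K$ is smooth with positive curvature,
then $V_k(\Pi_NK)$ is given by \eqref{eq:mixed} with $q=h_K$ and $L=K$.
So $X(f,K)=T(f,\omega)$ for some $\omega$ depending only on $K$, and $T$
determines $X$.

\begin{lemma}
  \label{lemma:T}
  For all $\alpha,\beta\in\mathcal I$ the following hold.
  \begin{enumerate}
  \item[(i)] $T(f,D_{\alpha\beta}\omega)=\chi_{\alpha\beta}T(f,\omega)$.
  \item[(ii)] $\sum_jT(\partial_jf,\partial_{\beta,j}\omega)=0$.
  \item[(iii)] If $f$, $f'$ and $\omega$ have compact supports and
    $(x-y)\cdot u\neq0$ for all $x\in\supp f$, $y\in\supp f'$ and
    $u\in\supp\omega$, then $T(f,\omega)\perp T(f',\omega')$ for all
    $\omega'$.
  \end{enumerate}
\end{lemma}
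\begin{proof}
  (i) is immediate from \eqref{eq:chi}.

  \noindent
  (ii) Let $\gamma\in GL(d)$ act on all three variables, and let $N'$ be
  the subspace $\gamma^\top N$. Then
  $I_N(\omega\circ\gamma^\top)=|\gamma^\top e_N|\,I_{N'}(\omega)$, and
  likewise $V_k(\Pi_N\gamma K)=|\gamma^\top e_N|\,V_k(\Pi_{N'}K)$. Hence
  \[
    T(f,\omega\circ\gamma^\top)=\int X(f,\gamma K)\,\kappa(dK).
  \]
  Choose $\kappa$ as in (b) and $\gamma=I+twe_j^\top$. After pairing
  with a smooth vector, we may differentiate under the integral at
  $t=0$. Proposition~\ref{prop:hamel}(i) gives
  \[
    \sum_{j,\alpha}T\big(\partial_jf,(w\cdot Z_\alpha)
    \partial_{\alpha,j}\omega\big)=\sum_jT(\partial_jf,w_j\omega),
  \]
  first for compactly supported $f$, and then for all $f$ by continuity.
  Since $\sum_\alpha(-1)^{|\alpha|}=-1$, this is equivalent to
  \[
    \sum_{j,\alpha}(-1)^{|\alpha|}T\big(\partial_jf,
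    \partial_{\alpha,j}((w\cdot Z_\alpha)\omega)\big)=0.
  \]
  Put $w=e_i$, replace $\omega$ by $\partial_{\beta,i}\omega$ and sum
  over $i$. In view of (i) and the identity
  \[
    \partial_{\alpha,j}D_{\alpha\beta}=\partial_{\beta,j}
    +(-1)^{|\alpha|(|\alpha|+|\beta|)}D_{\alpha\beta}\partial_{\alpha,j},
  \]
  the result is $(-1-k)\sum_jT(\partial_jf,\partial_{\beta,j}\omega)=0$.

  \noindent
  (iii) Using partitions of unity and the evenness in $u$, assume that
  $(x-y)\cdot u>0$ on the supports. Choose $\kappa$ as in (a). For
  $x\in\supp f$ and small $t$, Lemma~\ref{lemma:orth} applies to
  $K=x+tL_l$, $K'=x+tL_{l,s}$ and every body $L$ in a small
  neighbourhood of $\supp f'$. So $X(f,L_{l,s})-X(f,L_l)$ is orthogonal
  to all these $\Phi(L)$, and their closed span contains
  $T(f',\omega')$.
\end{proof}

Introduce a second set of variables $(v,\theta_3,\theta_4)$, indexed by
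$\mathcal I'=\{v,3,4\}$, and a commuting variable $\xi\in\R^d$. By
stationarity and the Schwartz kernel theorem, there is a tempered
distribution $R$ in all seven variables such that
\[
  \langle T(f,\omega),T(f',\omega')\rangle
  =R\Big(\hat f(\xi)\overline{\hat f'(\xi)}\,
  \omega(u,\theta_1,\theta_2)\,\omega'(v,\theta_3,\theta_4)\Big),
\]
where $\hat f$ is the Fourier transform of $f$. It is invariant under
$SO(d)$ and even in each of $u$ and $v$. Define $D_{\alpha\beta}$ and
$\chi_{\alpha\beta}$ as before for all
$\alpha,\beta\in\{\xi\}\cup\mathcal I\cup\mathcal I'$. These operators
span $\mathfrak{gl}(3|4)$. We write $RD$ for the composition of $R$ with
an operator $D$ on test functions.

\begin{lemma}
  \label{lemma:R}
  For all $\alpha$ and $\beta$,
  \begin{equation}
    \label{eq:R}
    RD_{\alpha\beta}=\chi_{\alpha\beta}R.
  \end{equation}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:T}(i) and (ii), \eqref{eq:R} holds if
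  $\alpha,\beta\in\mathcal I$, if $\alpha,\beta\in\mathcal I'$, and if
  $\alpha=\xi\ne\beta$. By Lemma~\ref{lemma:T}(iii), the Fourier
  transform of $R$ in $\xi$ is supported in $\{z\cdot u=0\}$, where $z$
  is the dual variable. Being of finite order, it is annihilated by some
  power of $z\cdot u$, see \cite[Theorem~2.3.3]{Hor}.

  Put $a=D_{u\xi}$, $b=D_{\xi u}$ and $h=[a,b]=D_{uu}-D_{\xi\xi}$, so
  that $[h,a]=2a$ and $[h,b]=-2b$. We have shown that $Rb=0$ and
  $Ra^m=0$ for some $m$. The commutation relations give
  \begin{equation}
    \label{eq:sl2}
    Ra^jb=jRa^{j-1}(h+j-1),
  \end{equation}
  and by induction $0=Ra^mb^m=m!\,Rh(h-1)\cdots(h-m+1)$. Thus
  $R=R_0+\dots+R_{m-1}$, where $R_jh=jR_j$ and $R_j$ is the composition
  of $R$ with a polynomial in $h$. Since $D_{uu}$ commutes with $h$, we
  get $R_jD_{\xi\xi}=-(k+j)R_j$. Therefore, for a test function $\Omega$
  of all seven variables,
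  \[
    t^kR\big(\Omega(t\xi,\cdot)\big)=\sum_jt^{-j}R_j(\Omega),\quad t>0.
  \]

  The left-hand side is the value at $\Omega$ of the distribution
  associated with $K\mapsto t^{-k/2}\Phi(tK)$. This valuation satisfies
  the same assumptions as $\Phi$. So for $\Omega$ of product form the
  left-hand side is bounded uniformly in $t$. Hence $R_j=0$ for $j\ge1$.
  This means that $Rh=0$, which is \eqref{eq:R} for $\alpha=\beta=\xi$.

  Now \eqref{eq:sl2} becomes $Ra^jb=-j(j-1)Ra^{j-1}$. Descending from
  $j=m$, we obtain $RD_{u\xi}=0$, and by symmetry $RD_{v\xi}=0$. The
  remaining operators are commutators or anticommutators of operators
  that annihilate $R$. Indeed, $D_{\alpha\xi}$ arises from
  $D_{\alpha u},D_{u\xi}$ for $\alpha=1,2$, and from
  $D_{\alpha v},D_{v\xi}$ for $\alpha=3,4$. If one index is in
  $\mathcal I$ and the other in $\mathcal I'$, then $D_{\alpha\beta}$
  arises from $D_{\alpha\xi}$ and $D_{\xi\beta}$.
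\end{proof}

\begin{lemma}
  \label{lemma:one}
  The tempered solutions of \eqref{eq:R} which are $SO(d)$-invariant and
  even in $u$ and in $v$ form a space of dimension at most one.
\end{lemma}
\begin{proof}
  Put
  \[
    \Omega_0=\exp\Big(-\tfrac12\big(|\xi|^2+|u|^2+|v|^2\big)
    +\theta_1\cdot\theta_2+\theta_3\cdot\theta_4\Big).
  \]
  The functions $P\Omega_0$, where $P$ is a polynomial in all variables,
  are dense. So $R$ is determined by its values on those with
  $SO(d)$-invariant $P$. We apply the first fundamental theorem of
  invariant theory, in its form for tensors \cite{Weyl}. It shows that
  such a $P$ is a linear combination of products of inner products
  $Z_\alpha\cdot Z_\beta$ and at most one determinant
  \[
    [\alpha_1,\dots,\alpha_d]=\sum_\pi\operatorname{sgn}(\pi)\,
    Z_{\alpha_1,\pi(1)}\cdots Z_{\alpha_d,\pi(d)}.
  \]

  Let $\beta\mapsto\beta'$ fix $\xi,u,v$ and exchange $1$ with $2$ and
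  $3$ with $4$. For an invariant $P$ of fixed parity,
  \[
    D_{\alpha\beta'}(P\Omega_0)=(D_{\alpha\beta'}P)\Omega_0
    \pm P\,(Z_\alpha\cdot Z_\beta)\,\Omega_0.
  \]
  The polynomial $D_{\alpha\beta'}P$ is invariant and its degree is at
  most that of $P$. By \eqref{eq:R}, the value of $R$ at
  $P(Z_\alpha\cdot Z_\beta)\Omega_0$ is thus determined by its values at
  invariants of lower degree. By induction, $R$ is determined by
  $R(\Omega_0)$ and the numbers $R([\alpha_1,\dots,\alpha_d]\Omega_0)$.

  These last numbers vanish. The determinant is symmetric in its
  anticommuting columns. If it contains the index $1$, let $P$ be
  obtained by changing one such index to $2$. Then $D_{12}P$ is a
  non-zero multiple of the original determinant, and $D_{12}\Omega_0=0$,
  so \eqref{eq:R} gives the claim. The indices $2,3,4$ are treated in
  the same way. Otherwise, a non-zero determinant has distinct columns
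  among $\xi,u,v$. Since $d\ge2$, it is odd in $u$ or in $v$.
\end{proof}

It remains to pass from $k$-dimensional bodies to arbitrary ones. The
following lemma concerns only the measure $\rho_k$.

\begin{lemma}
  \label{lemma:span}
  If $K\in\Kd$ has interior points, then $\1_{\sC_K}$ lies in the closed
  span in $L^2(\rho_k)$ of the functions $\1_{\sC_S}$ with $S\subset K$
  and $\dim S=k$.
\end{lemma}
\begin{proof}
  Let $g\in L^2(\rho_k)$ be orthogonal to all these functions. It
  suffices to show that $g\perp\1_{\sC_L}$ for each smooth body $L$ of
  positive curvature in the interior of $K$. Place the origin inside
  $L$. After convolving over motions close to the identity, we may
  assume that $g$ is smooth and orthogonal to $\1_{\sC_S}$ for all
  $k$-dimensional $S$ in a neighbourhood of $L$.

  Up to a factor, $\rho_k$ is the image of $dy\,dN$ under
  $(N,y)\mapsto y+N^\perp$, where $y\in N\in G(d,k)$. Shrinking $S$ to a
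  point $x\in L$, we get $\int V_k(\Pi_NP)\,g(x+N^\perp)\,dN=0$ for all
  $k$-dimensional parallelotopes $P$. By (b),
  $\int I_N(\omega)\,g(x+N^\perp)\,dN=0$ for all $\omega$. Exchanging
  the integrations over $N$ and $u\in N$, we see that
  \begin{equation}
    \label{eq:flag}
    \int_{\{N\ni u\}}Q(e_N)\,g(x+N^\perp)\,dN=0
  \end{equation}
  for all $x\in L$, $u\in\Sd$ and quadratic forms $Q$.

  Parametrising the boundary of $\Pi_NL$ by its normal, we can write
  $\int_{\Pi_NL}g(y+N^\perp)\,dy$ as
  \[
    \int_0^1t^{k-1}\int_{\Sd\cap N}g\big(t\nabla h_L(u)+N^\perp\big)\,
    h_L(u)\det\big(\nabla^2h_L(u)|_{N\cap u^\perp}\big)\,du\,dt.
  \]
  Integrate over $N$ and exchange the integrations again. The result is
  zero by \eqref{eq:flag} with $x=t\nabla h_L(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:cov}]
  The valuation $W_k$ satisfies the hypotheses, and its distribution $R$
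  is non-zero by \eqref{eq:X-flat}. By Lemmas~\ref{lemma:R}
  and~\ref{lemma:one}, the distribution associated with $\Phi$ is $c$
  times that of $W_k$. The same is then true for the inner products of
  the densities $X(f,K)$. Applying \eqref{eq:X-flat} to an approximate
  identity, we obtain
  \[
    \langle\Phi(S),\Phi(S')\rangle=c\,\rho_k(\sC_S\cap\sC_{S'})
  \]
  for all $k$-dimensional $S,S'\in\Kd$. Taking $S=S'$ shows that $c=1$.
  So there is a linear isometry $\iota$ from the closed span of these
  $\1_{\sC_S}$ into $H$ with $\iota\1_{\sC_S}=\Phi(S)$.

  Let $K$ have interior points. For $k$-dimensional $S\subset K$,
  \eqref{eq:nested} gives
  $\langle\Phi(K),\iota\1_{\sC_S}\rangle=V_k(S)
  =\langle\1_{\sC_K},\1_{\sC_S}\rangle$. By Lemma~\ref{lemma:span},
  $\langle\Phi(K),\iota\1_{\sC_K}\rangle=V_k(K)$. Both vectors have
  squared norm $V_k(K)$, so $\Phi(K)=\iota\1_{\sC_K}$. This proves
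  \eqref{eq:cov} for bodies with interior points, and for all bodies by
  continuity.
\end{proof}

\section{Stationary isotropic valuations and Hadwiger's theorem}
\label{sec:hadwiger}

Following \cite{IMV}, we call $\Phi$ \emph{$\alpha$-stable in argument},
for $\alpha\neq0$, if for each $n\geq2$ the process
$K\mapsto\Phi(n^{1/\alpha}K)$ is distributed as the sum of $n$
independent copies of $\Phi$. This implies infinite divisibility.

\begin{theorem}
  \label{thr:hadwiger}
  Let $\Phi$ be a stationary isotropic L\'evy valuation.
  \begin{enumerate}
  \item[(i)] There are unique L\'evy--Khinchin exponents
    $\Psi_0,\dots,\Psi_d$ such that
    \[
      \E e^{\mathrm{i}s\Phi(K)}=\exp\sum_{k=0}^dV_k(K)\Psi_k(s),
      \quad K\in\Kd,\ s\in\R.
    \]
  \item[(ii)] If $\Psi_j=0$ for all $j\ne k$, then $\Phi$ has the same
    finite-dimensional distributions as \eqref{eq:flat-noise} with
    $\Psi=\Psi_k$.
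  \item[(iii)] If $\Phi$ is not identically zero, then it is
    $\alpha$-stable in argument if and only if $\alpha\in\{1,\dots,d\}$
    and $\Phi$ is distributed as \eqref{eq:flat-noise} with $k=\alpha$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) By uniqueness, the three components in Theorem~\ref{thr:levy} are
  invariant under proper motions. The functions $\Var\Gamma(K)$ and
  $\nu(\sC_K\times A)$, for Borel $A$ bounded away from zero, are
  monotone valuations; for the former see \cite[Proposition~B.1]{IMV}.
  By Hadwiger's theorem,
  \begin{equation}
    \label{eq:coefficients}
    \Var\Gamma(K)=\sum_kc_kV_k(K),\qquad
    \nu(\sC_K\times A)=\sum_kb_k(A)V_k(K),
  \end{equation}
  with $c_k\ge0$ and L\'evy measures $b_k$.

  The valuation $\phi$ is continuous. Indeed, by McMullen's theorem for
  polytopes \cite[Section~6.3]{S14} and outer approximation,
  $\phi(K+tB)$ is a polynomial of degree at most $d$ in rational
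  $t\ge0$. If $K_n\to K$, then along a subsequence
  $K_n+\eps_nB\downarrow K$ for some rational $\eps_n\downarrow0$. So
  $\phi(K_n+(\eps_n+t)B)\to\phi(K+tB)$ for $t=0,\dots,d$, and
  interpolation gives $\phi(K_n)\to\phi(K)$. Hence $\phi=\sum a_kV_k$.
  Take for $\Psi_k$ the exponent with the triplet $(a_k,c_k,b_k)$.
  Uniqueness follows from the linear independence of the intrinsic
  volumes.

  \noindent
  (ii) Here $\phi=a_kV_k$, and $\Gamma$ is distributed as
  $\sqrt{c_k}\,W_k$ by Theorem~\ref{thr:cov}. For the jumps we argue as
  in \cite[Theorem~8.1]{IMV}. The measure $\nu(\cdot\times A)$ on $\sC$
  is locally finite and translation invariant. By Matheron's theorem
  \cite[Theorem~5.4.1]{Ma75}, it is a mixture of Lebesgue measures on
  the translates of cylinders $E+Y$, where $E$ is a linear subspace and
  $Y\subset E^\perp$ is a convex body. If $\dim E^\perp=m$, such a
  cylinder contributes $V_m(Y+t\Pi_{E^\perp}B)$ to
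  $\nu(\sC_{tB}\times A)$. This is a polynomial in $t$ of degree $m$
  with non-negative coefficients, and it is a monomial only if $Y$ is a
  point. Since the total is a multiple of $t^k$, the measure is carried
  by $A(d,d-k)$. By motion invariance, $\nu=\rho_k\otimes b_k$. Thus
  \eqref{eq:levy-ito} has the required form.

  \noindent
  (iii) Stability implies $n^{j/\alpha}\Psi_j=n\Psi_j$ for all $j$ and
  $n$. So $\Psi_j=0$ unless $j=\alpha$, and (ii) applies. The converse
  holds because $\rho_k$ is homogeneous of degree $k$ under dilations.
\end{proof}

Part (i) extends the decomposition of one-dimensional distributions in
\cite[Theorem~8.2]{IMV} to signed valuations. Part (ii) shows that the
entire law of each summand is forced. For Gaussian valuations no
continuity assumption is needed.

\begin{corollary}
  Let $\Gamma$ be a non-zero centred stationary isotropic Gaussian
  valuation with independent increments. If $\Gamma(t\,\cdot)$ is
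  distributed as $t^\beta\Gamma$ for all $t>0$, then
  $2\beta\in\{0,\dots,d\}$ and $\Gamma$ is distributed as a multiple of
  $W_{2\beta}$.
\end{corollary}
\begin{proof}
  The variance is a monotone invariant valuation of degree $2\beta$,
  hence a multiple of an intrinsic volume. Apply Theorem~\ref{thr:cov}.
\end{proof}

\begin{corollary}
  \label{cor:clt}
  Let $\Phi$ be a square-integrable stationary isotropic L\'evy
  valuation, and write $\Var\Phi=\sum_{j\le k}s_jV_j$ with $s_k>0$. If
  $k\ge1$, then the finite-dimensional distributions of
  \[
    K\mapsto(s_kt^k)^{-1/2}\big(\Phi(tK)-\E\Phi(tK)\big)
  \]
  converge to those of $W_k$ as $t\to\infty$.
\end{corollary}
\begin{proof}
  The variances converge to $V_k$, so the covariances are pointwise
  bounded. Each of their cluster points in the product topology is the
  covariance of a Gaussian valuation satisfying the hypotheses of
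  Theorem~\ref{thr:cov}. Hence the covariances converge to
  \eqref{eq:cov}. In \eqref{eq:coefficients}, $b_j=0$ for $j>k$ and
  $\int r^2b_j(dr)<\infty$. So the Lindeberg condition
  \[
    \sum_{j\le k}t^{j-k}V_j(K)\int_{|r|>\eps t^{k/2}}r^2\,b_j(dr)\to0
  \]
  holds for all $K$ and $\eps>0$, and the limit is Gaussian.
\end{proof}

The next result explains why regularity of paths should not be assumed.
It also shows that, under this assumption, the Gaussian part is trivial
for $d\geq3$ without any homogeneity. The use of disjoint caps goes back
to Dudley \cite{Du79}, who treated the case of white noise on $\R^d$.

\begin{proposition}
  Let $d\ge3$, and let $\Phi$ be a stationary isotropic L\'evy valuation
  with a.s.\ $\sigma$-continuous realisations. Then
  $\Gamma(K)=\zeta\1_{K\ne\emptyset}$ in \eqref{eq:levy-ito} for a single
  Gaussian variable $\zeta$.
\end{proposition}
\begin{proof}
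  Suppose that $c_k>0$ in \eqref{eq:coefficients} for some $k\ge1$. Let
  $t\in[1,2]$, and let $\delta>0$ be small. Choose
  $n\ge c\,\delta^{1-d}$ unit vectors $u_i$ at mutual distances at least
  $4\delta$, and put $K_i=\conv(tB\cup\{t(1+\delta^2)u_i\})$. The sets
  $\{h_{K_i}>h_{tB}\}$ are disjoint. As in the proof of
  Lemma~\ref{lemma:orth}, the union of $tB$ and any of the $K_i$ is
  convex. So the variables $\Delta_i=\Phi(K_i)-\Phi(tB)$ are successive
  increments along a nested family, and are independent.

  By Kubota's formula, $V_k(K_i)-V_k(tB)\ge c\,\delta^{d+1}$. In view of
  its Gaussian component, each $\Delta_i$ satisfies
  $|\Delta_i|\ge c\,\delta^{(d+1)/2}$ with probability at least $1/2$.
  With probability tending to one as $\delta\to0$, at least $n/8$ of
  them satisfy this bound and have the same sign. The union $K$ of the
  corresponding $K_i$ lies between $tB$ and $t(1+\delta^2)B$, and
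  \[
    |\Phi(K)-\Phi(tB)|\ge c\,\delta^{(3-d)/2}\ge c.
  \]
  Apply this to radii $t_j\downarrow1$, with $\delta_j$ decreasing fast
  enough. By the Borel--Cantelli lemma, there is a.s.\ a sequence
  decreasing to $B$ along which $\Phi$ does not converge, a
  contradiction. Hence the variance of $\Gamma$ is $c_0V_0$, and
  $\Gamma$ is constant on non-empty bodies.
\end{proof}

Finally, infinite divisibility cannot be omitted from
Theorem~\ref{thr:hadwiger}(ii).

\begin{example}
  Let $2\le k\le d-2$. Then the cosine transform on $G(d,k)$ is not
  injective \cite{GH90}. So there is a non-zero continuous function $g$
  on $G(d,k)$ with $|g|\le1$ such that $\int V_k(\Pi_NK)g(N)\,dN=0$ for
  all $k$-dimensional $K$. By Klain's theorem \cite{Kl00}, this holds
  for all $K\in\Kd$. Let $\vartheta$ be a uniformly distributed
  rotation. Given $\vartheta$, consider the Poisson process of flats
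  $y+N^\perp$ whose intensity has density $1+g(\vartheta N)$ with
  respect to $\rho_k$. Let $\Phi(K)$ be the number of flats hitting $K$.

  The conditional mean of $\Phi(K)$ is $V_k(K)$ for every $\vartheta$.
  Thus $\Phi$ is stationary, isotropic and $\sigma$-continuous, has
  independent increments, and $\Phi(K)$ is Poisson with mean $V_k(K)$.
  However, $\Phi$ determines the flats, and they do not form a Poisson
  process. So $\Phi$ is not of the form \eqref{eq:flat-noise}.
\end{example}

\end{document}
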